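# Transfer of operad algebras along Quillen adjunctions from one pullback square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutiérrez proved that the derived unit and counit of a monoidal Quillen adjunction preserve algebras over cofibrant coloured operads. We deduce both statements from one pullback square, with one corner on each side of the adjunction. The proof uses no model or semi-model structure on operads, no restricted endomorphism operads and no preliminary transfer theorem. It needs neither cofibrant generation nor any hypothesis on the monoidal units. We also show in which sense the transferred structure is homotopy unique, and that the one lifting step in the proof cannot be dispensed with.

## 1. Introduction

### Previous results

Let $F\colon\mathcal M\rightleftarrows\mathcal N\colon U$ be a monoidal Quillen adjunction over a cofibrantly generated monoidal model category $\mathcal V$. Let $P$ be a cofibrant coloured operad in $\mathcal V$, and write $Q$ and $R$ for cofibrant and fibrant replacement. The main theorem of Gutiérrez [G, Theorems 4.7 and 4.8] has two parts.

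* If $X$ is a $P$-algebra in $\mathcal M$ with cofibrant components, then $\mathbb RU\,\mathbb LF X=URFX$ has a homotopy unique $P$-algebra structure for which the derived unit is a map of algebras.
* If $Y$ is a $P$-algebra in $\mathcal N$ with fibrant components, then $\mathbb LF\,\mathbb RU Y=FQUY$ has a homotopy unique $P$-algebra structure for which the derived counit is a map of algebras. This part assumes that $\operatorname{Hom}(I,QUY_c)\to\operatorname{Hom}(I,UY_c)$ is a trivial fibration whenever $P(\,;c)\ne0$.

Homotopy invariance of algebraic structures goes back to Boardman and Vogt [BV]. The method of lifting against the endomorphism operad of a map is that of Rezk [R] and Berger–Moerdijk [BM, Theorem 3.5]. It was extended to props in [F2, JY] and applied to localizations in [CGMV]. Davis and Lawson [DL, §2.4] give a related comparison of simplicial endomorphism operads across a Quillen adjunction.

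The proof in [G] is set in the semi-model category of operads of [S, F1]. It introduces endomorphism operads restricted to the support of $P$ and proves a transfer lemma for them. It deduces one proposition about $R$ and another about $Q$. Finally it combines these with the fact that a monoidal adjunction lifts to algebras. The shortest alternative I know replaces the middle steps by a coloured, enriched version of [BM, Theorem 3.5]. That route still has two stages: transfer within one category, then transport across the adjunction.

### What is new

The lifting idea is classical, and I claim no credit for it. The simplifications are these.

1. **The two stages become one.** We form the operad of pairs of operations intertwined by a map $FX\to Y$. Its two projections give the two halves of the theorem. The same square shows that $U$ preserves algebras and that the adjunction lifts to them, so these facts need not be quoted.

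2. **The restricted endomorphism operads disappear.** In the main theorem their only purpose is to accommodate the hypothesis on $\operatorname{Hom}(I,-)$. That hypothesis always holds, because $\operatorname{Hom}(I,-)$ is a right Quillen functor, a fact also used by Muro [M, §3]. This closes a gap too: the restricted collections need not be operads (§4.3).

3. **No homotopy theory of operads is needed.** We use only the lifting property that defines a cofibrant operad. Cofibrant generation and all unit axioms can therefore be dropped.

The whole proof is §3. Section 4 contains complements on which the proof does not depend.

The words "homotopy unique" need care. The argument in [G] gives uniqueness of the structure on $RFX$, or on $QUY$, and hence of the structure induced from it by $U$, or by $F$. This is what we prove. Uniqueness among *all* structures on $URFX$ or $FQUY$ compatible with the unit or counit is false in general (§4.1). It does hold when the inducing functor is fully faithful.

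## 2. Setting and statement

Let $\mathcal V,\mathcal M,\mathcal N$ be closed symmetric monoidal categories with model structures satisfying the pushout-product axiom. Let
$$
\mathcal V\xrightarrow{\ i\ }\mathcal M\xrightarrow{\ F\ }\mathcal N
$$
be strong symmetric monoidal left Quillen functors. Let $U$ be the right adjoint of $F$, with counit $\varepsilon$. Every monoidal Quillen $\mathcal V$-adjunction in the sense of [G] has this form, since the structure functor $\mathcal V\to\mathcal N$ is there monoidally isomorphic to $Fi$.

For $A\in\mathcal V$, write $A\cdot Z$ for $iA\otimes Z$ in $\mathcal M$ and for $FiA\otimes Z$ in $\mathcal N$. The functor $A\mapsto A\cdot Z$ has a right adjoint $[Z,-]$. It is the internal hom followed by the right adjoint of $i$ or of $Fi$, and is denoted $\operatorname{Hom}(Z,-)$ in [G].

We use two immediate consequences of the pushout-product axiom and its adjoint form [H, Lemma 4.2.2].

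* **(A)** If $Z$ is a tensor product of $n\ge0$ cofibrant objects, then $Z\otimes-$ is left Quillen, being a composite of $n$ left Quillen functors. For $n=0$ it is the identity, so the unit need not be cofibrant.
* **(B)** If $u$ is a trivial cofibration and $W$ is fibrant, then $[u,W]$ is a trivial fibration.

Fix a set $C$ of colours. Operads are symmetric $C$-coloured operads in $\mathcal V$, with nullary operations allowed. As in [G]:

* An operad $P$ is *cofibrant* if maps out of $P$ lift along every operad map that is a levelwise trivial fibration.
* Two operad maps are *homotopic* if they agree in the homotopy category, that is, under every functor that inverts the levelwise weak equivalences.

Functors and model-categorical terms are applied to $C$-indexed families componentwise. For a family $X$ and a list $s=(c_1,\dots,c_n)$ with $n\geq 0$, put $X_s=X_{c_1}\otimes\dots\otimes X_{c_n}$, and likewise for maps. The endomorphism operad is
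$$
\operatorname{End}X\,(s;c)=[X_s,X_c].
$$
A *structure* on $X$ is an operad map $P\to\operatorname{End}X$. An *operation* on $X$ with parameter $A$ is a map $a\colon A\cdot X_s\to X_c$, or equivalently a map $A\to\operatorname{End}X\,(s;c)$.

Since $F$ is strong symmetric monoidal, we identify $F(A\cdot X_s)$ with $A\cdot(FX)_s$. Then $a\mapsto Fa$ respects composition, identities and permutations. So a structure $\alpha$ on $X$ induces a structure $F\alpha$ on $FX$.

For an operation $b$ on $Y\in\mathcal N^C$, let $Ub$ denote the operation on $UY$ adjoint to $b\circ(A\cdot\varepsilon_s)$. This is the usual formula coming from the lax monoidal structure of $U$. The proof will show that it turns a structure $\beta$ on $Y$ into a structure $U\beta$ on $UY$.

**Theorem.** *Let $P$ be a cofibrant operad. Let $X\in\mathcal M^C$ be cofibrant, let $Y\in\mathcal N^C$, and let*
$$
\varphi\colon FX\to Y,\qquad \psi\colon X\to UY
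$$
*be adjoint maps.*

**(a)** *Suppose that $\varphi$ is a trivial cofibration and $Y$ is fibrant. For every structure $\alpha$ on $X$ there is a structure $\beta$ on $Y$ such that $\psi\colon(X,\alpha)\to(UY,U\beta)$ is a map of algebras. Both $\beta$ and $U\beta$ are determined up to homotopy.*

**(b)** *Suppose that $\psi$ is a trivial fibration. For every structure $\beta$ on $Y$ there is a structure $\alpha$ on $X$ such that $\varphi\colon(FX,F\alpha)\to(Y,\beta)$ is a map of algebras. Both $\alpha$ and $F\alpha$ are determined up to homotopy.*

In (a), take $\varphi$ to be the fibrant replacement $FX\to RFX$. Then $\psi$ is the derived unit $X\to URFX$, and we obtain [G, Theorem 4.7].

In (b), take $Y$ fibrant and $\psi$ the cofibrant replacement $QUY\to UY$. Then $\varphi$ is the derived counit $FQUY\to Y$, and we obtain [G, Theorem 4.8] without its extra hypothesis.

## 3. Proof

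**Step 1: the square.** This step applies to any $X$, $Y$ and $\varphi$. Maps $A\cdot X_s\to UY_c$ correspond to maps $A\cdot(FX)_s\to Y_c$, so $[X_s,UY_c]\cong[(FX)_s,Y_c]$. Form the pullback
$$
\begin{array}{ccc}
E(s;c)&\xrightarrow{\qquad q\qquad}&[Y_s,Y_c]\\[4pt]
{\scriptstyle p}\big\downarrow&&\big\downarrow{\scriptstyle[\varphi_s,\,Y_c]}\\[4pt]
{[X_s,X_c]}&\xrightarrow{\ \ [X_s,\,\psi_c]\ \ }&[X_s,UY_c]\cong[(FX)_s,Y_c].
\end{array}
\tag{1}
$$
A map $A\to E(s;c)$ is a pair of operations, $a$ on $X$ and $b$ on $Y$, such that
$$
\varphi_c\circ Fa=b\circ(A\cdot\varphi_s).\tag{2}
$$
Such pairs include the identities and are stable under permuting inputs. They are also stable under composition. Indeed, insert a pair $(a',b')$ into one input of $(a,b)$, and let $t$ be the resulting list of inputs. Suppressing parameters, two applications of (2) give
$$
\varphi_c\circ Fa\circ(1\otimes Fa'\otimes1)
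=b\circ\varphi_s\circ(1\otimes Fa'\otimes1)
=b\circ(1\otimes b'\otimes1)\circ\varphi_t .
$$
So $E$ is a suboperad of $\operatorname{End}X\times\operatorname{End}Y$, and $p$ and $q$ are operad maps.

Since $\varphi=\varepsilon\circ F\psi$, the adjoint form of (2) is
$$
\psi_c\circ a=Ub\circ(A\cdot\psi_s).\tag{3}
$$
In the special case $\psi=\mathrm{id}_{UY}$ this reads $a=Ub$. Then $q$ is invertible, and $b\mapsto Ub$ is the operad map $pq^{-1}\colon\operatorname{End}Y\to\operatorname{End}UY$. Thus $U\beta$ is a structure whenever $\beta$ is.

Return to a general $\varphi$. By (2) and (3), the following conditions on structures $\alpha$ on $X$ and $\beta$ on $Y$ are equivalent:

* $(\alpha,\beta)=(p\delta,q\delta)$ for an operad map $\delta\colon P\to E$;
* $\varphi\colon(FX,F\alpha)\to(Y,\beta)$ is a map of algebras;
* $\psi\colon(X,\alpha)\to(UY,U\beta)$ is a map of algebras.

**Step 2: one projection is a trivial fibration.**

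In case (a), $FX$ and $Y$ are cofibrant. Change the tensor factors of $(FX)_s$ into those of $Y_s$ one at a time. By (A), this writes $\varphi_s$ as a composite of $n\ge0$ trivial cofibrations. By (B), the right side of (1) is a trivial fibration. Hence so is its pullback $p$.

In case (b), the functor $A\mapsto iA\otimes X_s$ is left Quillen by (A), including when $s$ is empty. Its right adjoint $[X_s,-]$ preserves trivial fibrations, so the bottom of (1) is a trivial fibration. Hence so is its pullback $q$.

**Step 3: lift.**

In case (a), Step 1 says that the required structures $\beta$ are exactly the maps $q\delta$ with $p\delta=\alpha$. Such a $\delta$ exists because $P$ is cofibrant. In the homotopy category $p$ is invertible, so every such $\beta$ equals $qp^{-1}\alpha$ there.

In case (b), the required structures $\alpha$ are exactly the maps $p\delta$ with $q\delta=\beta$. Again such a $\delta$ exists, and every such $\alpha$ equals $pq^{-1}\beta$ in the homotopy category.

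Finally, $U\beta$ and $F\alpha$ are the composites of $\beta$ and $\alpha$ with fixed operad maps. So they too are determined up to homotopy. $\blacksquare$

## 4. Complements

### 4.1. The scope of uniqueness

Suppose that $U$ is fully faithful. For $\psi=\mathrm{id}_{UY}$ and $\varphi=\varepsilon$, all arrows in (1) are invertible. So $\operatorname{End}Y\to\operatorname{End}UY$ is an isomorphism, and every structure on $UY$ has the form $U\beta$. Part (a) then gives uniqueness among all structures on $UY$ for which $\psi$ is an algebra map.

If $F$ is fully faithful, the same argument with $\varphi=\mathrm{id}_{FX}$ gives the corresponding conclusion in (b). Both remarks apply to monoidal Bousfield localizations and colocalizations, where $F$ and $U$ are identity functors.

**Proposition 1.** *Under the hypotheses of [G], two structures on $URFX$ that make the derived unit an algebra map need not be homotopic. The same is true of $FQUY$ and the derived counit.*

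*Proof.* Let $\mathcal V=\mathcal M$ be simplicial sets. Let $\mathcal N$ be pointed simplicial sets with the smash product, and let $F$ add a disjoint base point.

Let $P$ be the free one-coloured operad on one unary operation. A map $P\to O$ is a vertex of $O(1)$. Trivial fibrations are surjective on vertices, so $P$ is cofibrant. A structure on an object is just a self-map. The functor $O\mapsto\pi_0O(1)$ inverts weak equivalences, so homotopic structures are homotopic self-maps and act in the same way on $\pi_0$.

Let $X$ be a point. Then $URFX$ has two components, and the derived unit picks out a vertex $z$. The identity and the constant map at $z$ both fix $z$, so both make the unit an algebra map. They differ on $\pi_0$.

Let $Y$ be a point. Then $FQUY$ has two components. The identity and the constant map at the base point both make $FQUY\to Y$ an algebra map. They also differ on $\pi_0$. $\square$

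So the restriction of uniqueness to induced structures cannot be removed, here or in [G].

### 4.2. The lifting step is necessary

The proof uses the cofibrancy of $P$ once. The transfer statement in turn implies that lifting property.

**Proposition 2.** *Let $P$ be a simplicial operad. If the existence assertion in (b) holds for $P$ and all $\mathcal M,\mathcal N,F$ as in §2, then $P$ is cofibrant.*

*Proof.* Levelwise trivial fibrations are stable under pullback, so it suffices to find a section of each levelwise trivial fibration $\pi\colon D\to P$.

Let $D^\otimes$ be the symmetric monoidal envelope of $D$. This is a simplicial category whose objects are lists of colours, whose tensor product is concatenation, and in which $D^\otimes(s,c)=D(s;c)$. Let $\mathcal M$ and $\mathcal N$ be the categories of simplicially enriched presheaves on $D^\otimes$ and $P^\otimes$, with the projective model structures and Day convolution.

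Representables satisfy $h_s\otimes h_t\cong h_{st}$. The generating (trivial) cofibrations are the maps $u\times h_s$, where $u$ is a generating (trivial) cofibration of simplicial sets. So the pushout-product axiom follows from that for simplicial sets. Put $iK=K\times h_\varnothing$, and let $F$ be left Kan extension along $\pi^\otimes$. It preserves representables and is strong symmetric monoidal [IK]. It is left Quillen because $U$ is restriction.

Take $X=(h_c)_{c\in C}$, $Y=FX$ and $\varphi=\mathrm{id}$. By the Yoneda lemma, the map $\operatorname{End}X\to\operatorname{End}FX$ is $\pi\colon D\to P$. The family $X$ is cofibrant, and $\psi_c$ evaluated at $s$ is the trivial fibration $D(s;c)\to P(s;c)$.

Apply (b) to $\beta=\mathrm{id}_P$. It gives $\alpha\colon P\to D$ with $F\alpha=\beta$, that is, $\pi\alpha=\mathrm{id}_P$. $\square$

### 4.3. Restricted endomorphism operads

The collection $\operatorname{End}_PX$ of [G, §3.1] agrees with $\operatorname{End}X$ wherever $P$ is not initial, and is initial elsewhere. In the generality of the theorem it need not be an operad.

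Take $\mathcal V=\mathcal M=\mathrm{sSet}\times\mathrm{sSet}$ and $C=\{1,2,3\}$. Let $P=(P',P'')$, where $P'$ is free on one operation $1\to2$ and $P''$ is free on one operation $2\to3$. Then $P$ is cofibrant, and
$$
P(1;2)=(*,\varnothing),\qquad P(2;3)=(\varnothing,*),\qquad P(1;3)=(\varnothing,\varnothing).
$$
For the terminal algebra $X$, composition in $\operatorname{End}_PX$ would require a map $(*,*)\to(\varnothing,\varnothing)$. There is none. The proof in §3 avoids this problem because Step 2 holds for every $(s;c)$.

## References

Numbering and comments concerning [G] refer to the arXiv version.

[BM] C. Berger and I. Moerdijk, *Axiomatic homotopy theory for operads*, Comment. Math. Helv. 78 (2003); arXiv:math/0206094.

[BV] J. M. Boardman and R. M. Vogt, *Homotopy Invariant Algebraic Structures on Topological Spaces*, Lecture Notes in Math. 347, Springer, 1973.

[CGMV] C. Casacuberta, J. J. Gutiérrez, I. Moerdijk and R. M. Vogt, *Localization of algebras over coloured operads*, Proc. London Math. Soc. 101 (2010); arXiv:0806.3983.

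[DL] D. G. Davis and T. Lawson, *Commutative ring objects in pro-categories and generalized Moore spectra*, Geom. Topol. 18 (2014); arXiv:1208.4519.

[F1] B. Fresse, *Modules over Operads and Functors*, Lecture Notes in Math. 1967, Springer, 2009.

[F2] B. Fresse, *Props in model categories and homotopy invariance of structures*, Georgian Math. J. 17 (2010); arXiv:0812.2738.

[G] J. J. Gutiérrez, *Transfer of algebras over operads along derived Quillen adjunctions*, arXiv:1104.0584 (2011).

[H] M. Hovey, *Model Categories*, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

[IK] G. B. Im and G. M. Kelly, *A universal property of the convolution monoidal structure*, J. Pure Appl. Algebra 43 (1986).

[JY] M. W. Johnson and D. Yau, *On homotopy invariance for algebras over colored PROPs*, J. Homotopy Relat. Struct. 4 (2009); arXiv:0906.0015.

[M] F. Muro, *Moduli spaces of algebras over non-symmetric operads*, Algebr. Geom. Topol. 14 (2014); arXiv:1112.5146.

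[R] C. Rezk, *Spaces of algebra structures and cohomology of operads*, Ph.D. thesis, MIT, 1996.

[S] M. Spitzweck, *Operads, algebras and modules in general model categories*, arXiv:math/0101102 (2001).
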